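# A Short Proof of the Value Characterization for Stochastic Games with Prefix-independent Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doyen, Gaba, and Guha characterized the expected values of a stochastic game with a bounded prefix-independent objective by the Bellman equations and almost-sure winning conditions in the value classes. We give a short proof of their theorem. Uniqueness follows from a maximum principle: where a candidate vector exceeds the true values the most, there is a subgame in which two almost-sure winning strategies can be played against each other. That the true values satisfy the conditions follows from a reset strategy whose resets are counted by a telescoping sum. The only outside results used are determinacy and Lévy's zero-one law.

## 1 Introduction

Stochastic games model a controller whose environment is partly hostile and partly random. A quantitative objective $\varphi$ gives a score to every infinite execution, and it is *prefix-independent* if the score ignores every finite initial part. Mean payoff and window mean payoff are examples. One may ask what expected score the controller can ensure, or whether it can keep the score above a threshold with probability one.

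Doyen, Gaba, and Guha [DGG25, Theorem 7] reduce the first question to the second. Suppose that the values have denominators at most $D$. They show that, among vectors with such denominators, the value vector is the only one that solves the Bellman equations and passes two almost-sure winning tests in each value class. A guess of the values can therefore be verified with linearly many almost-sure queries.

Their proof has two parts. To show that the values pass the tests, they appeal to a theorem of [Cha07] that turns positive winning into almost-sure winning. To show that no other vector does, they assemble a strategy for the whole game and prove by a Borel–Cantelli argument that its outcomes settle in a trap. They then estimate its expectation by unfolding, trimming, and truncating a Markov chain and passing to the limit.

**Contributions.** We prove the theorem (Theorem 2) from two short lemmas.

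- Lemma 4 replaces the second part by an argument on the game graph. It constructs no strategy and computes no expectation.
- Lemma 3 proves the first part directly, without any theorem on qualitative winning.

The memory transfer of [DGG25] follows from Lemma 4 as well (Corollary 5).

The existence of optimal strategies is taken for granted in [DGG25], although it can fail for bounded objectives. We prove the theorem under that assumption for every $D$, and without it for every $D\ge2$. In the one remaining case the statement is false (Example 6).

**Related work.** The characterization extends one for Boolean objectives by Chatterjee, Henzinger, and Horn [CHH09]. Gimbert and Horn [GH10] also reduce values to almost-sure winning for Boolean objectives.

Both of our tools have a history. Restarting a near-optimal strategy when its guarantee drops, and concluding by Lévy's law, is the method of Gimbert and Horn [GH08], who credit a similar construction to [Cha07]. It is also used in [KMSW17] and, for real-valued objectives, in [GK23]. Lemma 3 adapts this method to a single trap, where the value is constant and the analysis is shorter.

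Examining the vertices at which two fixed points differ the most is a classical technique for Markov chains and reachability games; see [EKKW22, BEKP21], and [PTH25], where it is called maximality inheritance. For parity games, Phalakarn and Hasuo [PH26] combine Bellman updates with almost-sure winning in subgames. What we add is the observation that a suitable set of maximizers lies in a trap of each of the two vectors, so that the two tests can be confronted directly, whatever the objective.

**Outline.** Section 2 fixes notation. Section 3 states and proves the characterization. Section 4 discusses the hypotheses.

## 2 Preliminaries

**Stochastic games.** A game is played on a finite directed graph $(V,E)$ in which every vertex $v$ has a non-empty set $E(v)$ of successors. The set $V$ is partitioned into $V_1$, $V_2$, and $V_\Diamond$. At a vertex of $V_i$, Player $i$ chooses the next vertex. At a *probabilistic* vertex $v\in V_\Diamond$, each $w\in E(v)$ is drawn with probability $p(v,w)>0$. A *play* is an infinite path and a *prefix* is a finite one. A set $U\subseteq V$ induces a *subgame* if each of its vertices has a successor in $U$ and each of its probabilistic vertices has all its successors in $U$.

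**Objectives and strategies.** Throughout, $\varphi$ is a bounded Borel function from plays to $\mathbb R$ whose value does not change when a finite prefix is removed. Player 1 (she) maximizes it and Player 2 (he) minimizes it. As in [DGG25], strategies are deterministic: a strategy of Player $i$ maps each prefix ending in $V_i$ to a successor of its last vertex. We write $\sigma$ for strategies of Player 1 and $\tau$ for those of Player 2. For a prefix $h$, let $\mathbb E_h^{\sigma,\tau}$ be the expectation over plays that begin with $h$ and continue according to $\sigma$ and $\tau$. A player wins a set of plays *almost surely* if some strategy gives it probability one against every opposing strategy.

**Expected values.** The *guarantee* of $\sigma$ after $h$ and the *value* of a vertex $v$ are
$$g_\sigma(h)=\inf_\tau \mathbb E_h^{\sigma,\tau}[\varphi],\qquad s_v=\sup_\sigma g_\sigma(v).$$
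A strategy $\sigma$ is *$\delta$-optimal* from $v$ if $g_\sigma(v)\ge s_v-\delta$, and *optimal* if this holds with $\delta=0$. The definitions for Player 2 are dual. We use two standard results.

- **Determinacy** ([Mar98]; see [CDGH15] for deterministic strategies). We have $s_v=\inf_\tau\sup_\sigma\mathbb E_v^{\sigma,\tau}[\varphi]$. Thus exchanging the players and negating $\varphi$ negates the values. This is what "by symmetry" refers to below.
- **Lévy's zero-one law** [Dur10]. Fix $\sigma$, $\tau$, and an initial vertex, and let $h_n$ be the prefix formed by the first $n$ moves. Then $\mathbb E_{h_n}^{\sigma,\tau}[\varphi]\to\varphi$ almost surely.

A vector $r\in\mathbb R^V$ satisfies the **Bellman** condition if
$$r_v=\begin{cases}\max_{w\in E(v)} r_w& v\in V_1,\\ \min_{w\in E(v)} r_w& v\in V_2,\\ \sum_{w\in E(v)}p(v,w)\,r_w& v\in V_\Diamond.\end{cases}$$

**Proposition 1.** *The vector $s$ satisfies Bellman. For every strategy $\sigma$ and every prefix $h$ ending in $v$, we have $g_\sigma(h)\le s_v$ and*
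$$g_\sigma(h)=\begin{cases}g_\sigma(h\,\sigma(h))& v\in V_1,\\ \min_{w\in E(v)} g_\sigma(hw)& v\in V_2,\\ \sum_{w\in E(v)}p(v,w)\,g_\sigma(hw)& v\in V_\Diamond.\end{cases}\tag{1}$$

*Proof.* A player's move at $h$ and that player's behaviours after the different prefixes $hw$ can all be chosen independently. Conditioning on the next move and taking the infimum over $\tau$ therefore gives (1). Prefix independence gives $\sup_\sigma g_\sigma(h)=s_v$, and likewise $\sup_\sigma g_\sigma(hw)=s_w$. Taking the supremum over $\sigma$ in (1) gives Bellman. ∎

## 3 From expectation to almost-sure satisfaction

### 3.1 Value classes and their traps

Let $r$ satisfy Bellman. For each component $c$ of $r$, the set $R_c=\{v: r_v=c\}$ is a *class*. Its *boundary vertices* are its probabilistic vertices that have a successor outside $R_c$.

For $i\in\{1,2\}$, call a set $U\subseteq R_c$ *$i$-closed for $r$* if every $v\in U$ satisfies the following:

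- if $v$ is probabilistic, then $E(v)\subseteq U$;
- if $v$ belongs to Player $i$, then $E(v)\cap R_c\subseteq U$;
- if $v$ belongs to the other player, then $E(v)\cap U\neq\emptyset$.

The *trap* $T_i(r,c)$ is the largest $i$-closed subset of $R_c$, possibly empty. It induces a subgame, because by Bellman every vertex of $V_1\cup V_2$ has a successor in its own class.

This is the trap subgame of [DGG25], defined there as the complement in $R_c$ of Player $i$'s positive attractor of the boundary vertices. Indeed, that attractor is the least $A\subseteq R_c$ that contains the boundary vertices, every probabilistic or Player $i$ vertex of $R_c$ with a successor in $A$, and every other vertex of $R_c$ whose successors in $R_c$ all lie in $A$. These three rules say exactly that $R_c\setminus A$ is $i$-closed.

### 3.2 Characterizing the value vector

For $\varepsilon>0$, the two tests on $r$ are as follows.

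- **Lower-bound$(\varepsilon)$:** for every component $c$ of $r$, Player 1 wins $\{\varphi>c-\varepsilon\}$ almost surely in the subgame $T_1(r,c)$, from each of its vertices.
- **Upper-bound$(\varepsilon)$:** for every component $c$ of $r$, Player 2 wins $\{\varphi<c+\varepsilon\}$ almost surely in the subgame $T_2(r,c)$, from each of its vertices.

Call $\delta\ge0$ *admissible* if distinct components of $s$ differ by more than $2\delta$ and both players have $\delta$-optimal strategies from every vertex. Every sufficiently small $\delta>0$ is admissible, and $0$ is admissible when optimal strategies exist.

**Theorem 2.**

1. *For every $\varepsilon>0$, the vector $s$ satisfies Bellman, Lower-bound$(\varepsilon)$, and Upper-bound$(\varepsilon)$. Every vector $r$ that satisfies these three conditions has $|r_v-s_v|\le\varepsilon$ for all $v$. The inequality is strict if both players have optimal strategies.*
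2. *Let the components of $s$ be rationals with denominators at most $D$, and let $\varepsilon=1/D^2$. Assume that $D\ge2$ or that both players have optimal strategies. Then $s$ is the only vector with denominators at most $D$ that satisfies the three conditions.*

*Proof.* The vector $s$ satisfies the conditions by Proposition 1 and by Lemma 3 with $0<2\delta<\varepsilon$. Lemma 4 gives $|r_v-s_v|<\varepsilon+2\delta$ for every admissible $\delta$. Letting $\delta\to0$, or taking $\delta=0$ when optimal strategies exist, proves part 1.

Distinct fractions with denominators $q,q'\le D$ differ by at least $1/\operatorname{lcm}(q,q')$. This is at least $1/D^2$, and it is more than $1/D^2$ when $D\ge2$. Part 2 follows. ∎

It remains to prove the two lemmas.

**Lemma 3.** *Let $\delta$ be admissible and let $c$ be a component of $s$. Then Player 1 wins $\{\varphi\ge c-2\delta\}$ almost surely in $T_1(s,c)$, and Player 2 wins $\{\varphi\le c+2\delta\}$ almost surely in $T_2(s,c)$, from every vertex of the respective trap.*

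*Proof.* By symmetry it suffices to treat $T=T_1(s,c)$. For each $v\in T$, fix a strategy $\sigma_v$ of the whole game with $g_{\sigma_v}(v)\ge c-\delta$.

Player 1 plays in phases. If the current phase began at $v$ and has so far produced the path $h$, she moves according to $\sigma_v(h)$, and her *current guarantee* is $g_{\sigma_v}(h)$. As soon as this drops below $c-2\delta$, she *resets*: a new phase begins at the vertex just reached.

*Her moves stay in $T$.* If she moves from $u\in T$ to $w=\sigma_v(h)$, then by Proposition 1,
$$c-2\delta\le g_{\sigma_v}(h)=g_{\sigma_v}(hw)\le s_w\le s_u=c.$$
Admissibility gives $s_w=c$, so $w\in T$ because $T$ is 1-closed. We have thus defined a strategy in the subgame $T$. Fix an initial vertex and a strategy $\tau$ of Player 2 in $T$.

*There is almost surely a last phase.* Let $Y_n$ be the current guarantee after $n$ moves and after the reset at that moment, if there is one. Let $J_n$ be the increase caused by that reset, with $J_n=0$ if there is none. By (1), a move does not decrease the guarantee in expectation, so $\mathbb E[Y_{n+1}-J_{n+1}]\ge\mathbb E[Y_n]$. Since $Y_0\ge c-\delta$ and $Y_n\le c$, summing gives
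$$\mathbb E\Big[\sum_{n\ge1}J_n\Big]\le\delta.$$
Each reset contributes more than $\delta$ to the sum. Hence there are almost surely finitely many resets if $\delta>0$, and almost surely none if $\delta=0$.

*The last phase is winning.* Condition on a prefix at whose last vertex $v$ a phase begins. Let $\tau'$ be the continuation of $\tau$ after this prefix, extended arbitrarily to the whole game. The phase is the last one exactly when the rest of the play lies in
$$N=\{\text{plays from } v \text{ all of whose prefixes } h \text{ satisfy } g_{\sigma_v}(h)\ge c-2\delta\}.$$
Player 1 follows $\sigma_v$ until the phase ends. So, on subsets of $N$, the law of the rest of the play agrees with the law given by $(\sigma_v,\tau')$ from $v$. By Lévy's law for this pair, almost every play in $N$ satisfies
$$\varphi=\lim_n\mathbb E_{h_n}^{\sigma_v,\tau'}[\varphi]\ \ge\ \inf_n g_{\sigma_v}(h_n)\ \ge\ c-2\delta.$$
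By prefix independence, the event that this phase is the last one and the whole play has $\varphi<c-2\delta$ is null. There are only countably many prefixes, so $\varphi\ge c-2\delta$ almost surely. ∎

**Lemma 4.** *Let $\delta$ be admissible and let $r$ satisfy Bellman. If $r$ satisfies Lower-bound$(\varepsilon)$, then $r_v-s_v<\varepsilon+2\delta$ for all $v$. If $r$ satisfies Upper-bound$(\varepsilon)$, then $s_v-r_v<\varepsilon+2\delta$ for all $v$.*

*Proof.* By symmetry it suffices to prove the first statement. Let $d$ be the maximum of $r-s$. Among the vertices where it is attained, let $X$ be the set of those where $r$ is largest. Then $X=\{v: r_v=a,\ s_v=b\}$ for some $a,b$ with $a-b=d$. Let $v\in X$ and $w\in E(v)$.

- *If $v$ is probabilistic, then $w\in X$.* The maximum $d=r_v-s_v$ is the average of $r-s$ over $E(v)$, so every successor attains it. Every successor therefore has $r\le a$. The average of $r$ over $E(v)$ is $a$, so every successor has $r=a$.
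- *If $v\in V_1$ and $r_w=a$, then $w\in X$.* Bellman gives $s_w\le b$, and $r_w-s_w\le d$ gives $s_w\ge b$.
- *If $v\in V_2$ and $s_w=b$, then $w\in X$.* Bellman gives $r_w\ge a$, and $r_w-s_w\le d$ gives $r_w\le a$.

By Bellman, a successor as in the second or third item always exists. Thus $X$ is 1-closed for $r$ and 2-closed for $s$, and so
$$X\subseteq T_1(r,a)\cap T_2(s,b).$$

Fix a vertex of $X$. From it, Player 1 has a strategy $\sigma$ that wins $\{\varphi>a-\varepsilon\}$ almost surely in $T_1(r,a)$, by hypothesis. Player 2 has a strategy $\tau$ that wins $\{\varphi\le b+2\delta\}$ almost surely in $T_2(s,b)$, by Lemma 3.

Play $\sigma$ against $\tau$. She moves only to vertices with $r=a$ and he moves only to vertices with $s=b$, so by the three items the play never leaves $X$. Each strategy therefore faces only moves that are legal in its own subgame, and both objectives hold almost surely. In particular, some play satisfies
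$$a-\varepsilon<\varphi\le b+2\delta,$$
which gives $d<\varepsilon+2\delta$. ∎

This completes the proof of Theorem 2. The next statement is not needed for it, and recovers the memory bound of [DGG25, Corollary 10]. Memory is measured by the number of states of a Mealy machine that reads the vertices of the play.

**Corollary 5.** *Let $r$ satisfy Bellman, and let Lower-bound$(\varepsilon)$ be witnessed in each trap by a machine with at most $m<\infty$ states. Then Player 1 has a strategy with at most $m$ states that guarantees $r_v-\varepsilon$ from every vertex $v$. If $r=s$ and the machines win $\{\varphi\ge c\}$ almost surely, then she has an optimal strategy with at most $m$ states. The symmetric statements hold for Player 2.*

*Proof.* Give the machines a common state set $Q$ and initial state $q_0$. For $v\in T_1(r,c)$, call $(v,q)$ *good* if the machine for $c$ wins its objective almost surely when started at $v$ in state $q$. Every $(v,q_0)$ is good. By prefix independence, play consistent with the machine inside the trap leads from good pairs to good pairs. Making the machine treat $q$ as $q_0$ at all other pairs therefore makes every pair good.

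Let $\sigma^*$ run the machine for $c$ on $T_1(r,c)$. On the rest of $R_c$, let it keep its state and follow a memoryless positive attractor strategy towards the boundary. Fixing $\sigma^*$ gives a game on $V\times Q$ whose value at $(v,q_0)$ is $g_{\sigma^*}(v)$.

In that game the vector $(v,q)\mapsto r_v$ satisfies Bellman, since the moves of $\sigma^*$ preserve $r$. Player 1's traps are the sets $T_1(r,c)\times Q$: these are 1-closed, and all other pairs lie in the attractor of the boundary. As every pair is good, Lower-bound$(\varepsilon)$ holds. Lemma 4 with $\delta\to0$ gives $g_{\sigma^*}(v)\ge r_v-\varepsilon$. If the machines win $\{\varphi\ge c\}$, the same $\sigma^*$ works for every $\varepsilon>0$, which proves the second claim. ∎

## 4 Discussion

**Comparison with [DGG25].** Lemmas 3 and 4 take the places of Lemmas 8 and 9 of that paper. The original uniqueness proof follows a play through the classes and averages over the traps in which it may end. Lemma 4 looks at a single set that the play never leaves, and it needs only one play in the intersection of two almost-sure events. It uses nothing about $s$ beyond the Bellman equations and the conclusion of Lemma 3. The bounds on denominators and the applications to window mean payoff in [DGG25] are separate results, and we do not revisit them.

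**The case $D=1$.** The alternative hypothesis in part 2 of Theorem 2 cannot be dropped.

**Example 6.** Take two vertices $x,y$ of Player 2, with all four edges. Let $f$ be the lower limiting frequency of $x$ in a play. Put $\varphi=f$ if $f>0$, and $\varphi=1$ otherwise. This objective is Borel and prefix-independent, and it takes values in $(0,1]$.

The play $(xy^k)^\omega$ has $\varphi=1/(k+1)$. Both values are therefore $0$, and Player 2 has no optimal strategy. With $D=\varepsilon=1$, the constant vector $1$ also satisfies the three conditions, because $0<\varphi<2$ on every play. ◁

The example also shows that the strict inequality in [DGG25, Lemma 9] can fail without optimal strategies. The algorithmic reduction is unaffected, since a bound $D=1$ can always be replaced by $D=2$.

## References

- **[BEKP21]** P. Baldan, R. Eggert, B. König, T. Padoan. Fixpoint theory – upside down. arXiv:2101.08184, 2021.
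- **[CDGH15]** K. Chatterjee, L. Doyen, H. Gimbert, T. A. Henzinger. Randomness for free. *Information and Computation* 245, 2015.
- **[Cha07]** K. Chatterjee. Concurrent games with tail objectives. *Theoretical Computer Science* 388, 2007.
- **[CHH09]** K. Chatterjee, T. A. Henzinger, F. Horn. Stochastic games with finitary objectives. MFCS 2009, LNCS 5734, 34–54.
- **[DGG25]** L. Doyen, P. Gaba, S. Guha. Expectation in stochastic games with prefix-independent objectives. CONCUR 2025. Statement numbers refer to the full version, arXiv:2405.18048.
- **[Dur10]** R. Durrett. *Probability: Theory and Examples*, 4th edition. Cambridge University Press, 2010.
- **[EKKW22]** J. Eisentraut, E. Kelmendi, J. Křetínský, M. Weininger. Value iteration for simple stochastic games: Stopping criterion and learning algorithm. *Information and Computation* 285, 104886, 2022.
- **[GH08]** H. Gimbert, F. Horn. Optimal strategies in perfect-information stochastic games with tail winning conditions. arXiv:0811.3978, 2008.
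- **[GH10]** H. Gimbert, F. Horn. Solving simple stochastic tail games. SODA 2010.
- **[GK23]** H. Gimbert, E. Kelmendi. Submixing and shift-invariant stochastic games. *International Journal of Game Theory*, 2023. arXiv:1401.6575.
- **[KMSW17]** S. Kiefer, R. Mayr, M. Shirmohammadi, D. Wojtczak. On strong determinacy of countable stochastic games. LICS 2017. arXiv:1704.05003.
- **[Mar98]** D. A. Martin. The determinacy of Blackwell games. *Journal of Symbolic Logic* 63(4), 1998.
- **[PH26]** K. Phalakarn, I. Hasuo. Value iteration for stochastic parity games. arXiv:2607.18355, 2026.
- **[PTH25]** K. Phalakarn, Y. C. Tsai, I. Hasuo. Widest path games and maximality inheritance in bounded value iteration for stochastic games. arXiv:2508.06088, 2025.
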